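\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rq}{Remark}
\newtheorem{Assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\muu}{\overline{\mu}^N}
\newcommand{\del}{\frac{\delta}{\delta m}}
\newcommand{\Ea}{\mathcal{E}^{\mathrm{abs}}_N}
\newcommand{\Em}{\mathcal{E}^{\mathrm{mean}}_N}
\DeclareMathOperator{\Ent}{Ent}
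\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Exact rates of propagation of chaos with stable noise]{Exact rates of weak propagation of chaos for stable-driven McKean-Vlasov SDEs with a non-differentiable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the particle approximation of a McKean-Vlasov SDE on $\R^d$ with additive rotationally invariant $\alpha$-stable noise, $\alpha\in(1,2)$. The drift is only assumed to be bounded, measurable and Lipschitz continuous in the measure for the total variation norm. Propagation of chaos can fail in this class. We show that it holds if and only if an explicit bias $\eps_N$, computed from independent samples of the limit, tends to zero. For every such drift, the absolute error on test functionals of the empirical measure is of exact order $r_N+\eps_N$, where $r_N$ is the rate in the law of large numbers without interaction. The error in the mean is of order $\eps_N$, up to a term $N^{-1/2}$ which cannot be removed. If the drift has a linear derivative which is $\theta$-H\"older continuous in the measure, the error in the mean and the pointwise relative error on the density of one particle are $O(N^{-\theta})$, and this is optimal. The proofs rest on a comparison of the law of the system with the product of its own marginals, which remains valid when propagation of chaos fails.
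\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and $\alpha\in(1,2)$, and let $Z$ be the rotationally invariant $\alpha$-stable process on $\R^d$ with L\'evy measure $|z|^{-d-\alpha}dz$. This paper compares the McKean-Vlasov SDE
\begin{equation}\label{MV}
dX_t=b(t,X_t,\mu_t)\,dt+dZ_t,\qquad \mu_t=[X_t],\qquad t\in[0,T],
\end{equation}
started from a given law $\mu_0$, with the particle system
\begin{equation}\label{PS}
dX^i_t=b(t,X^i_t,\muu_t)\,dt+dZ^i_t,\qquad X^i_0=\xi^i,\qquad \muu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here the $\xi^i$ have law $\mu_0$, the $Z^i$ are copies of $Z$, and all of them are independent. For functionals $\phi$ on the space of measures, we want to know the size of the absolute error $\E|\phi(\muu_t)-\phi(\mu_t)|$ and of the error in the mean $|\E\phi(\muu_t)-\phi(\mu_t)|$.

\medskip
For Brownian noise, the classical theory is presented by Sznitman \cite{Sz}. The rate $1/N$ in the mean was obtained through PDEs on the space of measures, see Chassagneux, Szpruch and Tse \cite{CST} and Chaudru de Raynal and Frikha \cite{CF}. Lacker \cite{La18} proved well-posedness for bounded drifts which are Lipschitz in total variation, and propagation of chaos under an additional continuity condition. For pairwise interactions, he found in \cite{La23} the sharp order $k^2/N^2$ of the relative entropy of $k$ particles; see Hess-Childs and Rowan \cite{HR} for the $\chi^2$ divergence. Arnese and Lacker \cite{AL} extended the entropy bound to general drifts with six derivatives, and showed by an example that it can fail for a Lipschitz drift.

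\medskip
For L\'evy noise, coupling gives rates under Lipschitz conditions in space, see Jourdain, M\'el\'eard and Woyczynski \cite{JMW} and, without moment assumptions, El Jeddaoui \cite{EJ}. Stable-driven equations with H\"older coefficients are treated by Frikha, Konakov and Menozzi \cite{FKM} and by Hao, Ren and Wu \cite{HRW}. Huang, Yang and Yuan \cite{HYY} obtain total variation estimates for pairwise interactions, and mention estimates in relative entropy as an open problem for stable noise.

The closest work to ours is that of Cavallazzi \cite{Ca}. There $b$ is bounded, $\eta$-H\"older in space, and has two bounded $\eta$-H\"older linear derivatives. The functional $\phi$ has two $\delta$-H\"older linear derivatives, and $\mu_0$ has a moment of order $\beta\in(1,\alpha)$. The main result \cite[Theorem 5]{Ca} is
\begin{equation}\label{Cav}
\E|\phi(\muu_T)-\phi(\mu_T)|\le C\,\E W_1(\muu_0,\mu_0)+\frac{C}{N^{1-1/\beta}},\qquad
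|\E\phi(\muu_T)-\phi(\mu_T)|\le \frac{C}{N^{\gamma}},
\end{equation}
for $\gamma\le1$ such that $\gamma<(\delta+\alpha-1)\wedge(2\alpha-2)\wedge(\eta+\alpha-1)$.

\medskip
Our aim is to replace \eqref{Cav} by two-sided estimates, under no other hypothesis than the one which makes \eqref{MV} well-posed: $b$ is bounded, measurable and Lipschitz in total variation. Such a drift can tell an empirical measure from a measure with a density, so that \eqref{PS} need not converge to \eqref{MV}. We isolate this obstruction in a number $\eps_N$, which measures the effect of the bias of $b$ on an independent sample of $\mu_t$. Theorem \ref{Thm_POC}, our main result, states that propagation of chaos is equivalent to $\eps_N\to0$. It gives the exact order of the absolute error for every drift, and the order of the error in the mean up to a remainder which is optimal. Under the assumptions of \cite{Ca}, it removes the dimension-dependent term from the first bound in \eqref{Cav}, gives the optimal rate in the other term, and yields $\gamma=1$ for all $\alpha,\eta,\delta$.

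\medskip
Two usual tools are unavailable here. The drift has no derivative, which rules out the backward Kolmogorov PDE of \cite{Ca}. Girsanov's theorem cannot remove a drift from a pure jump process. We proceed in three steps.

First, we prove a substitute for Girsanov's theorem at a fixed time (Proposition \ref{Prop_Gir}). It lets an exponent vary along the semigroup, as in Hino's derivation of Wang's Harnack inequality from the reverse logarithmic Sobolev inequality, see \cite{BGL}. It shows that the density of the system with respect to the product of its own marginals is bounded in a Lebesgue space of exponent larger than one, uniformly in $N$, even after conditioning on a fixed number of particles.

Second, we deduce that a positive fraction of the particles has a density which is bounded in $L^2$. This uses hypercontractivity for global functions, introduced by Keevash, Lifshitz, Long and Minzer \cite{KLLM} and developed by Keller, Lifshitz and Marcus \cite{KLM}. We prove the version that we need.

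Third, we restrict the empirical measure to this fraction of the particles. Both errors are then estimated by the Hoeffding decomposition for independent variables, although the test functionals may have infinite variance.

\medskip
Section \ref{sec_overview} contains the statements. Section \ref{sec_lin} collects the linear estimates. The comparison with a product measure is proved in Section \ref{sec_ind}, and applied to the drift felt by one particle in Section \ref{sec_drift}. The main theorem is proved in Section \ref{sec_POC}, and its counterpart for densities in Section \ref{sec_dens}. Section \ref{sec_opt} gives the examples. Appendix \ref{app} contains two inequalities on product spaces.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item[-] $\mathcal P(\R^d)$ is the set of probability measures, with the weak topology, and $\mathcal P_\beta(\R^d)$ the subset of those with a moment of order $\beta$. The law of $\xi$ is $[\xi]$, and $\mu(f)=\int f\,d\mu$.
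\item[-] $\|\mu\|$ is the total variation norm, and $\|\mu\|_w=\int w\,d|\mu|$. Absolutely continuous measures are identified with their densities, which we choose jointly measurable in time and space.
\item[-] $H(\cdot|\cdot)$ is the relative entropy, and $\chi^2(\mu|\nu)=\|\frac{d\mu}{d\nu}-1\|^2_{L^2(\nu)}$.
\item[-] $q_t$ is the density of $Z_t$, and $\rho_t=q_t*\mu_0$. On $(\R^d)^k$, $P_t$ is the convolution with $q_t^{\otimes k}$.
\item[-] $\muu_{\x}=\frac1N\sum_j\delta_{x_j}$ for $\x\in(\R^d)^N$, and $\X_t=(X^1_t,\dots,X^N_t)$. We always take $N\ge2$.
\item[-] A linear derivative of a function $\phi$ of a measure is a Borel function $\del\phi$ such that
\[
\phi(\nu)-\phi(\mu)=\int_0^1\!\!\int_{\R^d}\del\phi\big(\mu+\lambda(\nu-\mu)\big)(v)\,d(\nu-\mu)(v)\,d\lambda
\]
for all $\mu,\nu$. It is not required to be continuous.
\item[-] $C$ and $c$ are positive constants which depend only on $d,\alpha,T$ and on the constant $L$ below. When the weight $w$ of Section \ref{sub_POC} is involved, they may also depend on $\delta$ and $\mu_0(w)$.
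\end{itemize}

\section{Overview of the main results and comments}\label{sec_overview}

\subsection{Assumptions and well-posedness}
The following assumption is in force throughout.

\begin{Assumption}\label{A1}
The drift $b:[0,T]\times\R^d\times\mathcal P(\R^d)\to\R^d$ is Borel, and for all $t,x,\mu,\nu$
\[
|b(t,x,\mu)|\le L,\qquad |b(t,x,\mu)-b(t,x,\nu)|\le L\|\mu-\nu\|.
\]
\end{Assumption}

This is the well-posedness hypothesis \cite[Assumption 1]{Ca} without the H\"older condition in space. Both \eqref{MV} and \eqref{PS} then have weak solutions, with uniquely determined time marginals (Lemma \ref{Lem_wp}). In particular, $\X_t$ is exchangeable. We write
\[
\pi^{k,N}_t=[(X^1_t,\dots,X^k_t)],\qquad \pi_t=\pi^{1,N}_t .
\]
Some remainders improve under a second assumption, which is used only when it is mentioned.

\begin{Assumption}\label{A2}
For some $\theta\in(0,1]$, the map $b(t,x,\cdot)$ has a bounded linear derivative such that, for all $t,x,v,\mu,\nu$,
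\[
\Big|\del b(t,x,\mu)(v)-\del b(t,x,\nu)(v)\Big|\le L\|\mu-\nu\|^\theta .
\]
\end{Assumption}

The drifts allowed in \eqref{Cav} satisfy both assumptions with $\theta=1$. We set
\[
\sigma_N=N^{-1/2}\ \text{ in general},\qquad \sigma_N=N^{-(\theta\vee\frac12)}\ \text{ under Assumption \ref{A2}}.
\]

\subsection{Asymptotic independence of the particles}
Our first result does not involve the limit equation.

\begin{Thm}[Asymptotic independence]\label{Thm_ind}
There exist $p\in[2,\infty)$, $c_0\in(0,1]$ and $C$, depending only on $d,\alpha,T,L$, such that the following holds for all $\mu_0\in\mathcal P(\R^d)$, $N$ and $t\in[0,T]$.
\begin{itemize}
\item The law $\pi^{N,N}_t$ has a bounded density $h_t$ with respect to $\pi_t^{\otimes N}$. With $p'=p/(p-1)$, for $0\le k\le N$ and $\pi_t^{\otimes k}$-almost all $\y$,
\begin{equation}\label{global}
\|h_t(\y,\cdot)\|_{L^{p'}(\pi_t^{\otimes(N-k)})}\le C^{k+1}.
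\end{equation}
\item We have
\begin{equation}\label{chi2}
\chi^2(\pi^{k,N}_t|\pi_t^{\otimes k})\le C\frac{k^2}{N^2}\quad(k\le c_0N),\qquad
H(\pi^{k,N}_t|\pi_t^{\otimes k})\le C\frac{k^2}{N^2}\quad(k\le N).
\end{equation}
\end{itemize}
\end{Thm}

This is proved in Section \ref{sec_ind}.

\begin{Rq}
The example of \cite{AL} mentioned above concerns the entropy relative to $\mu_t^{\otimes k}$. Theorem \ref{Thm_ind} shows that, in our setting, any such loss comes from the law of one particle. The correlations have the same order as for a smooth interaction.
\end{Rq}

\subsection{Exact rates of weak propagation of chaos}\label{sub_POC}
Fix $0\le\delta\le\beta<\alpha$ and $\mu_0\in\mathcal P_\beta(\R^d)$. The choice $\delta=\beta=0$ allows any initial law. Let
\[
w(x)=(1+|x|)^\delta,\qquad u=\sqrt w .
\]

\begin{Def}\label{Def_class}
The class $\mathcal C_\delta$ consists of the Borel functions $\phi:\mathcal P_\beta(\R^d)\to\R$ having a linear derivative such that, for all $\mu,\nu,v$,
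\[
\Big|\del\phi(\mu)(v)\Big|\le w(v),\qquad \Big|\del\phi(\mu)(v)-\del\phi(\nu)(v)\Big|\le u(v)\,\|\mu-\nu\|_u .
\]
The two errors are
\[
\Ea=\sup_{t\le T}\sup_{\phi\in\mathcal C_\delta}\E|\phi(\muu_t)-\phi(\mu_t)|,\qquad
\Em=\sup_{t\le T}\sup_{\phi\in\mathcal C_\delta}|\E\phi(\muu_t)-\phi(\mu_t)| .
\]
\end{Def}

The functionals allowed in \eqref{Cav} belong to a fixed multiple of $\mathcal C_\delta$. Indeed, normalize their first derivative so that it vanishes at $v=0$. The double difference of their second derivative between $(0,0)$ and $(v,v')$ is bounded by a multiple of $|v|^\delta\wedge|v'|^\delta\le u(v)u(v')$.

We now define two rates, neither of which involves the particle system. The first is
\[
r_N=\frac1N\,\E\Big(\sum_{i=1}^N w(\xi^i+Z^i_T)^2\Big)^{1/2}\ \ge\ N^{-1/2}.
\]
If $\mu_0(|x|>r)=O(r^{-\kappa})$ for some $\kappa\in(\delta,\alpha]$, then $r_N$ is at most of order
\begin{equation}\label{rN}
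N^{-1/2}\ \text{ if }2\delta<\kappa,\qquad (N^{-1}\log N)^{1/2}\ \text{ if }2\delta=\kappa,\qquad N^{-(1-\delta/\kappa)}\ \text{ if }2\delta>\kappa,
\end{equation}
and exactly of this order when $\kappa=\alpha$ (see the end of Section \ref{sec_POC}). For the second rate, we average the drift over an independent sample:
\[
b_N(t,x_1,m)=\int b(t,x_1,\muu_{\x})\,m(dx_2)\cdots m(dx_N),\qquad B_N(t,x)=b_N(t,x,\mu_t)-b(t,x,\mu_t).
\]
The effect of the bias $B_N$ on the flow of laws is measured by
\begin{equation}\label{epsN}
\eps_N=\sup_{t\le T}\Big\|\int_0^t\operatorname{div}P_{t-s}\big(B_N(s,\cdot)\mu_s\big)\,ds\Big\|_w\ \le\ C\|B_N\|_\infty .
\end{equation}

\begin{Thm}[Exact rates of weak propagation of chaos]\label{Thm_POC}
Under Assumption \ref{A1}, the following statements hold.
\begin{enumerate}
\item \textbf{(Absolute error).} For all $N$,
\begin{equation}\label{abs}
c\,(r_N+\eps_N)\le\Ea\le C\,(r_N+\eps_N).
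\end{equation}
\item \textbf{(Error in the mean).} For all $N$,
\begin{equation}\label{mean}
c\,\eps_N-C\sigma_N\le\Em\le C\,(\eps_N+\sigma_N).
\end{equation}
\item \textbf{(Criterion).} Take $\delta=0$. Then $\muu_t\to\mu_t$ weakly in probability for every $t\in[0,T]$ if and only if $\eps_N\to0$. In this case, $\sup_{t\le T}\|\pi^{k,N}_t-\mu_t^{\otimes k}\|\to0$ for every $k$.
\item \textbf{(Differentiable drifts).} Under Assumption \ref{A2}, $\|B_N\|_\infty+\eps_N+\Em\le CN^{-\theta}$.
\end{enumerate}
\end{Thm}

The proof is in Section \ref{sec_POC}.

\begin{Rq}
Under the hypotheses of \eqref{Cav}, we obtain $cr_N\le\Ea\le Cr_N$ and $\Em\le C/N$. We may take $\kappa=\beta$ in \eqref{rN}. Thus $r_N$ is at most of order $N^{-(1-1/\beta)}$, and it is of smaller order when $\delta<1$. The term $\E W_1(\muu_0,\mu_0)$, which is at least of order $N^{-1/d}$ when $\mu_0$ has a density, has disappeared. If $\mu_0$ has a moment of order $\alpha$, the exact rate is $N^{-1/2}$ for $\delta<\alpha/2$, and $N^{-(1-1/\alpha)}$ for $\delta=1$.
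\end{Rq}

\subsection{Approximation at the level of densities}

\begin{Thm}\label{Thm_dens}
Let $\bar\eps_N=\|B_N\|_\infty+\sigma_N$. For all $\mu_0\in\mathcal P(\R^d)$, $t\in(0,T]$, $k\le N$ and almost all $x$,
\[
|\pi_t(x)-\mu_t(x)|\le C\,\bar\eps_N\,t^{1-1/\alpha}\mu_t(x),\qquad
H(\pi^{k,N}_t|\mu_t^{\otimes k})\le C\Big(\frac{k^2}{N^2}+k\,\bar\eps_N^{\,2}\Big).
\]
Under Assumption \ref{A2}, we have $\bar\eps_N\le CN^{-\theta}$.
\end{Thm}

This is proved in Section \ref{sec_dens}. For $\theta=1$, it improves \cite[Theorem 6]{Ca}: the rate is $1/N$, the error is relative, there is no singularity at $t=0$, and neither a moment nor the existence of a joint density is assumed.

\subsection{Optimality}
One may hope for propagation of chaos under Assumption \ref{A1} alone, or for \eqref{mean} with a remainder $1/N$, or for a wider range of $\alpha$. All three are false.

\begin{Prop}\label{Prop_opt}
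Let $\mu_0=\delta_0$. In each item below, there is a drift satisfying Assumption \ref{A1} with the stated property. The inequalities hold for $N$ large.
\begin{enumerate}
\item Given $\theta\in[0,1]$, we have $\Em\ge cN^{-\theta}$, while Assumption \ref{A2} holds if $\theta>0$. For $\theta=0$, propagation of chaos fails.
\item For $d\ge2$, the drift is smooth and linear in $\mu$, and $\|\pi^{k,N}_T-\pi_T^{\otimes k}\|\ge ck/N$ for $2\le k\le N$.
\item For $d\ge3$, we have $\eps_N\le C/N$ and $\Em\ge cN^{-1/2}$.
\item For $\alpha\in(0,1]$ and $d=T=1$, equation \eqref{MV} has solutions with different marginals.
\end{enumerate}
\end{Prop}

By Pinsker's inequality, the second item shows that \eqref{chi2} is optimal in both $k$ and $N$. The examples are given in Section \ref{sec_opt}.

\section{Linear estimates and well-posedness}\label{sec_lin}

The arguments of this section are standard. The density $q_t(x)$ is comparable to $t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$, and by \cite[Lemma 5]{BJ}
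\begin{equation}\label{score0}
|\nabla q_t|\le Ct^{-1/\alpha}q_t .
\end{equation}
By Gronwall's lemma we mean the following fact \cite[Lemma 7.1.1]{He}. If $\varphi\ge0$ is bounded, $\varsigma\in[0,1)$ and $\varphi(t)\le At^{-\varsigma}+C\int_0^t(t-s)^{-1/\alpha}\varphi(s)\,ds$ on $(0,T]$, then $\varphi(t)\le C'At^{-\varsigma}$, where $C'$ depends only on $C,\alpha,\varsigma,T$.

For a bounded family $J_s=(J^1_s,\dots,J^k_s)$ of $\R^d$-valued measures on $(\R^d)^k$, let
\[
\KK[J]_t=-\sum_{i=1}^k\int_0^t\operatorname{div}_{x_i}P_{t-s}J^i_s\,ds .
\]
By \eqref{score0}, we have the pointwise bound
\begin{equation}\label{K}
|\KK[J]_t|\le C\int_0^t(t-s)^{-1/\alpha}\sum_{i=1}^kP_{t-s}|J^i_s|\,ds .
\end{equation}
In a weak solution, the vector of noises is a L\'evy process for the underlying filtration $(\mathcal F_t)$.

\begin{Lem}\label{Lem_two}
Let $\Y=(Y^1,\dots,Y^k)$ satisfy $dY^i_t=v^i_t\,dt+dZ^i_t$, where the $v^i$ are progressively measurable and bounded by $L$. For $s\le t\le T$ and Borel $f\ge0$,
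\begin{equation}\label{two}
C^{-k}P_{t-s}f(\Y_s)\le\E[f(\Y_t)\mid\mathcal F_s]\le C^kP_{t-s}f(\Y_s).
\end{equation}
Moreover, with $J^i_s(d\y)=\E[v^i_s;\Y_s\in d\y]$,
\begin{equation}\label{Duh}
[\Y_t]=P_t[\Y_0]+\KK[J]_t .
\end{equation}
\end{Lem}

\begin{proof}
It is enough to test against $f\in C_b^\infty$. By It\^o's formula, $r\mapsto P_{t-r}f(\Y_r)$ is a martingale plus the time integral of $\sum_iv^i_r\cdot\nabla_iP_{t-r}f(\Y_r)$. Taking expectations gives \eqref{Duh}. If $f\ge0$, the integrand is at most $Ck(t-r)^{-1/\alpha}P_{t-r}f(\Y_r)$ in absolute value, by \eqref{score0}. Multiplying the process by $\exp(\mp Ck\int_0^r(t-r')^{-1/\alpha}dr')$ thus gives a supermartingale and a submartingale. Since $\alpha>1$, this proves \eqref{two}.
\end{proof}

\begin{Lem}\label{Lem_wp}
Let $\bm b$ be a bounded Borel drift on $[0,T]\times(\R^d)^k$, and let $\nu_0$ be an initial law. The SDE with drift $\bm b$ and noise $(Z^1,\dots,Z^k)$ has a weak solution. Its marginals form the only flow of probability measures such that $\nu_t=P_t\nu_0+\KK[\bm b\nu]_t$. If $\bm b^n\to\bm b$ boundedly and almost everywhere, the marginals converge in total variation.

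Under Assumption \ref{A1}, \eqref{MV} has a weak solution and a unique flow of marginals.
\end{Lem}

\begin{proof}
By \eqref{K}, two flows associated with drifts $\bm b,\bm b'$ satisfy
\begin{equation}\label{stab}
\|\nu_t-\nu'_t\|\le C_k\int_0^t(t-s)^{-1/\alpha}\Big(\|\bm b'\|_\infty\|\nu_s-\nu'_s\|+\nu_s\big(|\bm b-\bm b'|(s,\cdot)\big)\Big)ds .
\end{equation}
Gronwall's lemma gives uniqueness. It also gives the convergence, since $\nu_s$ has a density for $s>0$.

For existence, approximate $\bm b$ boundedly and almost everywhere by smooth drifts $\bm b^n$. The solutions, together with their noises, are tight because the drift integrals are uniformly Lipschitz. By \eqref{two}, their marginals and those of any limit point are bounded by a fixed multiple of $P_s\nu_0$. In the drift integrals we can therefore replace $\bm b^n$ and $\bm b$ by one continuous function, with an error which is small in $L^1$ uniformly for large $n$. Hence any limit point is a solution.

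Finally, freeze a flow of measures in the drift of \eqref{MV} and take the marginals of the solution. By \eqref{stab}, this map is a contraction on weakly continuous flows for the distance $\sup_te^{-\tau t}\|\nu_t-\nu'_t\|$, if $\tau$ is large.
\end{proof}

\section{Asymptotic independence of the particles}\label{sec_ind}

In this section we prove Theorem \ref{Thm_ind}, which is trivial for $t=0$. Fix $0\le k\le N$. We write $\x=(\y,\z)$ with $\y\in(\R^d)^k$, and $\Y_t=(X^1_t,\dots,X^k_t)$. No constant depends on $k$.

\subsection{A substitute for Girsanov's theorem}
Let $\bar b:[0,T]\times\R^d\to\R^d$ be Borel and bounded by $L$. Let $(m_t)$ be the flow of marginals of the SDE with drift $\bar b$ started from $\mu_0$, and set
\[
V_i(s,\x)=b(s,x_i,\muu_{\x})-\bar b(s,x_i),\qquad U(s,\x)=\sum_{i>k}|V_i(s,\x)|^2 .
\]

\begin{Prop}\label{Prop_Gir}
There is $C_0=C_0(d,\alpha,T,L)$ such that the following holds with $g(r)=C_0r^{-1/\alpha}$. Let $t\in(0,T]$, and let $a:[0,t)\to(0,\infty)$ be continuous, with $a$ and $g(t-\cdot)^2/a$ integrable. Set
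\[
\ell=1+\int_0^ta(s)\,ds,\qquad A=\int_0^t\frac{g(t-s)^2}{2a(s)}\,U(s,\X_s)\,ds .
\]
Then, for every bounded Borel $F\ge0$,
\begin{equation}\label{Gir}
\E\big[F(\X_t)e^{-A}\big]\le C^k\int\|F(\y,\cdot)\|_{L^\ell(m_t^{\otimes(N-k)})}\,\rho_t^{\otimes k}(d\y).
\end{equation}
\end{Prop}

\begin{proof}
All the laws involved have densities at positive times. By Lemma \ref{Lem_wp} and dominated convergence, with $N$ fixed, we may assume that $\bar b,F\in C_b^\infty$ and $\inf F>0$. Let $Q_{s,t}$ be the transition operators of the SDE with drift $\bar b$. They preserve $C^\infty_b$ and satisfy the backward Kolmogorov equation.

\smallskip
\textbf{Step 1: A bounded logarithmic derivative.} Let $f\in C_b^\infty(\R^d)$ with $\inf f>0$. We have
\[
Q_{s,t}f=P_{t-s}f+\int_s^tP_{r-s}\big(\bar b(r,\cdot)\cdot\nabla Q_{r,t}f\big)\,dr .
\]
By \eqref{score0} and the semigroup property, the bounded function $\varphi(s)=\sup_x|\nabla Q_{s,t}f|/P_{t-s}f$ satisfies
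\[
\varphi(s)\le C(t-s)^{-1/\alpha}+C\int_s^t(r-s)^{-1/\alpha}\varphi(r)\,dr .
\]
Hence $\varphi(s)\le C(t-s)^{-1/\alpha}$. With the lower bound in \eqref{two}, this gives $|\nabla Q_{s,t}f|\le g(t-s)Q_{s,t}f$ for all nonnegative $f\in C_b^\infty$ and a suitable $C_0$. By the Riesz and Radon-Nikodym theorems, for fixed $s<t$ and $x$ there is a function $\zeta_x$ such that
\[
\nabla Q_{s,t}f(x)=Q_{s,t}(f\zeta_x)(x),\qquad|\zeta_x|\le g(t-s),\qquad Q_{s,t}\zeta_x(x)=0 .
\]
The last identity is the case $f=1$ of the first.

\smallskip
\textbf{Step 2: Tensorization.} Write $Q=Q_{s,t}^{\otimes(N-k)}$. Let $G\in C^\infty_b$ be a function of $\z$ with $\inf G>0$, and let $\bm v=(v_i)_{i>k}$ be a fixed vector. Then $\bm v\cdot\nabla QG(\z)=Q(GS)(\z)$, where $S(\z')=\sum_iv_i\cdot\zeta_{z_i}(z'_i)$. Under $Q(\z,\cdot)$, the terms of $S$ are independent, centered and bounded. Hoeffding's lemma gives $\log Qe^S(\z)\le g(t-s)^2|\bm v|^2/2$. The variational formula for the entropy yields
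\begin{equation}\label{RLS}
\bm v\cdot\nabla\log QG\le\Ent(G)+\frac{g(t-s)^2|\bm v|^2}2,\qquad\Ent(G):=\frac{Q(G\log G)}{QG}-\log QG .
\end{equation}

\smallskip
\textbf{Step 3: A supermartingale.} Let $\ell_s=1+\int_s^ta(r)\,dr$ and
\[
\psi(s,\y,\z)=\Big(Q_{s,t}^{\otimes(N-k)}\big[F(\y,\cdot)^{\ell_s}\big](\z)\Big)^{1/\ell_s}.
\]
Let $\bar{\mathcal L}_s$ be the generator of $Q_{s,t}^{\otimes(N-k)}$, acting on $\z$. The function $\Phi(r)=r^{1/\ell_s}$ is concave, so that $\bar{\mathcal L}_s\Phi(G)\le\Phi'(G)\bar{\mathcal L}_sG$. Also, the derivative of $l\mapsto l^{-1}\log QF^l$ is $l^{-2}\Ent(F^l)$. The backward equation thus gives
\[
(\partial_s+\bar{\mathcal L}_s)\psi\le-\frac{a(s)}{\ell_s^2}\Ent(F^{\ell_s})\,\psi .
\]
We have $\nabla_{\z}\psi=\ell_s^{-1}\psi\,\nabla\log QF^{\ell_s}$. When we apply \eqref{RLS} to the vector $\ell_s\bm v/a(s)$, the entropies cancel and we get
\begin{equation}\label{super}
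(\partial_s+\bar{\mathcal L}_s+\bm v\cdot\nabla_{\z})\psi\le\frac{g(t-s)^2|\bm v|^2}{2a(s)}\,\psi\qquad\text{for every }\bm v .
\end{equation}
Now let $\Psi(s,\cdot,\z)=P_{t-s}\psi(s,\cdot,\z)$. Then $\Psi$ satisfies \eqref{super} for every $\bm v$, with the generator of $(Z^1,\dots,Z^k)$ added on the left. Moreover, $|\nabla_{y_i}\Psi|\le C(t-s)^{-1/\alpha}\Psi$ by \eqref{score0}. We take $v_i=V_i(s,\X_s)$. By It\^o's formula,
\[
\Psi(s,\X_s)\exp\Big(-\int_0^s\Big[\frac{g(t-r)^2}{2a(r)}U(r,\X_r)+Ck(t-r)^{-1/\alpha}\Big]dr\Big)
\]
is a bounded supermartingale on $[0,t)$. Letting $s\to t$, we obtain $\E[F(\X_t)e^{-A}]\le C^k\,\E\Psi(0,\X_0)$. Since $[\X_0]=\mu_0^{\otimes N}$, Jensen's inequality in the variable $\z$ gives \eqref{Gir}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_ind}}
Moving one atom of $\muu_{\x}$ changes $b(t,x,\muu_{\x})$ by at most $2L/N$. An optimal coupling of each sample point then shows that $b_N$ satisfies Assumption \ref{A1} with the same $L$. Let $(m_t)$ be the flow of the McKean-Vlasov equation with drift $b_N$, started from $\mu_0$. We use Proposition \ref{Prop_Gir} with $\bar b(t,x)=b_N(t,x,m_t)$.

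\smallskip
\textbf{Step 1: An exponential moment under the product law.} Under $m_t^{\otimes N}$ and given $x_i$, the vector $V_i$ is centered and has differences bounded by $2L/N$. By McDiarmid's inequality \cite{Mc}, each of its coordinates exceeds $r$ in absolute value with probability at most $2e^{-Nr^2/(2L^2)}$. Hence $m_t^{\otimes N}(e^{2\lambda_0N|V_i|^2})\le2$ for some $\lambda_0=\lambda_0(d,L)>0$. By convexity, $m_t^{\otimes N}(e^{2\lambda_0U})\le2$. For any $\y,\y'$,
\[
U(t,\y,\z)\le2U(t,\y',\z)+2N(2Lk/N)^2\le 2U(t,\y',\z)+8L^2k .
\]
Integrating in $\y'$ and $\z$, we get
\begin{equation}\label{expmom}
\sup_{t,\y}\int e^{\lambda_0U(t,\y,\z)}\,m_t^{\otimes(N-k)}(d\z)\le C^{k+1}.
\end{equation}

\smallskip
\textbf{Step 2: Removing the factor $e^{-A}$.} Choose $\tau$ so large that $\Gamma=\int_0^\infty g(r)e^{-\tau r}dr$ satisfies $\Gamma^2\le\lambda_0/2$, and set $\lambda(t)=\frac14\lambda_0e^{-2\tau t}$. Let $M$ be the smallest constant such that
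\[
\E\big[f(\Y_t)e^{\lambda(t)U(t,\X_t)}\big]\le M\rho_t^{\otimes k}(f)
\]
for all $t\in(0,T]$ and all bounded $f\ge0$. We have $1\le M<\infty$, by \eqref{two} and because $U\le4L^2N$.

Fix $t$ and choose $a(s)=\frac{\Gamma}{2\lambda(s)}g(t-s)e^{\tau(t-s)}$. Since $\lambda(s)=\lambda(t)e^{2\tau(t-s)}$,
\begin{equation}\label{ell}
2\ell\lambda(t)\le2\lambda(t)+\Gamma^2\le\lambda_0,\qquad\text{so that}\qquad2\ell\le p_0:=4e^{2\tau T}.
\end{equation}
Moreover, $A=\int_0^t\omega(s)\lambda(s)U(s,\X_s)\,ds$, where $\omega(s)=\Gamma^{-1}g(t-s)e^{-\tau(t-s)}$ has integral at most one. By convexity,
\[
e^A\le\int_0^t\omega(s)e^{\lambda(s)U(s,\X_s)}ds+1-\int_0^t\omega(s)\,ds .
\]
Multiply by $f(\Y_t)$, condition on $\mathcal F_s$ and use \eqref{two}. Since $\rho_s^{\otimes k}(P_{t-s}f)=\rho_t^{\otimes k}(f)$, we find
\begin{equation}\label{eA}
\E[f(\Y_t)e^A]\le C^kM\rho_t^{\otimes k}(f).
\end{equation}
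Let $F\ge0$ be bounded, let $\epsilon>0$, and put $f(\y)=\epsilon+\|F(\y,\cdot)\|_{L^{2\ell}(m_t^{\otimes(N-k)})}$. The Cauchy-Schwarz inequality, \eqref{eA}, and \eqref{Gir} applied to $F^2/f$ give
\[
\E F(\X_t)\le\E[f(\Y_t)e^A]^{1/2}\,\E\Big[\frac{F(\X_t)^2}{f(\Y_t)}e^{-A}\Big]^{1/2}\le C^kM^{1/2}\rho_t^{\otimes k}(f).
\]
Let $\epsilon\to0$, and apply the result to the product of a function of $\y$ with $e^{\lambda(t)U(t,\cdot)}$. By \eqref{expmom} and \eqref{ell}, we obtain $M\le C^{k+1}M^{1/2}$. Thus $M\le C^{k+1}$, and for all bounded $F\ge0$
\begin{equation}\label{transfer}
\E F(\X_t)\le C^{k+1}\int\|F(\y,\cdot)\|_{L^{p_0}(m_t^{\otimes(N-k)})}\,\rho_t^{\otimes k}(d\y).
\end{equation}

\smallskip
\textbf{Step 3: Proof of \eqref{global}.} For $k=0$, \eqref{transfer} says that the density of $\pi^{N,N}_t$ with respect to $m_t^{\otimes N}$ is bounded in $L^{p_0'}$. By superadditivity of the entropy,
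\[
NH(\pi_t|m_t)\le H(\pi^{N,N}_t|m_t^{\otimes N})\le C .
\]
By \eqref{two}, the ratios between $\pi_t$, $m_t$ and $\rho_t$ are bounded above and below, and $h_t\le C^N$. It follows that $\chi^2(m_t|\pi_t)\le CH(\pi_t|m_t)\le C/N$. For $G\ge0$ and $n\le N$, we therefore have
\[
m_t^{\otimes n}(G)\le(1+C/N)^{n/2}\|G\|_{L^2(\pi_t^{\otimes n})}\le C\|G\|_{L^2(\pi_t^{\otimes n})}.
\]
So \eqref{transfer} holds with $\pi_t$ in place of both $m_t$ and $\rho_t$, and with $p=2p_0$ in place of $p_0$. Taking $F=\1_D(\y)h_t^{p'-1}$, for an arbitrary Borel set $D$, gives \eqref{global}.

\smallskip
\textbf{Step 4: Proof of \eqref{chi2}.} Let $h_t=\sum_Sh_S$ be the Hoeffding decomposition with respect to $\pi_t^{\otimes N}$ (see Appendix \ref{app}). By exchangeability, \eqref{global} holds for any choice of $k$ coordinates. Lemma \ref{Lem_level} gives $\sum_{|S|=j}\|h_S\|_2^2\le C_1^{j+1}$, where $C_1=C_1(d,\alpha,T,L)\ge1$. The norm of $h_S$ depends only on $|S|$, and $h_S=0$ when $|S|=1$, because each particle has law $\pi_t$. The density of $\pi^{k,N}_t$ is the sum of the $h_S$ over $S\subset\{1,\dots,k\}$. Hence
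\[
\chi^2(\pi^{k,N}_t|\pi_t^{\otimes k})\le\sum_{j=2}^k\binom kj\binom Nj^{-1}C_1^{j+1}\le C_1\sum_{j\ge2}\Big(\frac{C_1k}N\Big)^j .
\]
This is the first bound, with $c_0=1/(2C_1)$. The second follows from $H\le\chi^2$ if $k\le c_0N$. If $k>c_0N$, we use $H(\pi^{k,N}_t|\pi_t^{\otimes k})\le H(\pi^{N,N}_t|\pi_t^{\otimes N})\le C$, which follows from the case $k=0$ of \eqref{global}.\qed

\section{The drift felt by one particle}\label{sec_drift}

Let $b^i_t=b(t,X^i_t,\muu_t)$ and $\hat b(t,x)=\E[b^1_t\mid X^1_t=x]$. By \eqref{Duh} and Lemma \ref{Lem_wp}, $(\pi_t)$ is the flow of marginals of the linear SDE with drift $\hat b$. We show that $\hat b$ can be computed as if the particles were independent.

\begin{Prop}\label{Prop_drift}
For $t\in(0,T]$ and almost all $x$, $\ |\hat b(t,x)-b_N(t,x,\pi_t)|\le C\sigma_N$.
\end{Prop}

\begin{proof}
Write $\z=(x_2,\dots,x_N)$. Let $\E^0$ denote integration in $\z$ against $\pi_t^{\otimes(N-1)}$, and let $\E_xG=\E^0[h_t(x,\cdot)G]$, which is the conditional expectation given $X^1_t=x$. By \eqref{global}, there is a null set outside which $|\E_xG|\le C\|G\|_{L^p(\pi_t^{\otimes(N-1)})}$ for all $G$ at once. We take $x$ outside this set. If the differences of $G$ in each variable are at most $C/N$, Lemma \ref{Lem_mom} with exponent $2p$ gives
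\begin{equation}\label{condvar}
\E_x|G-\E^0G|^2\le C/N .
\end{equation}
For $G=b(t,x,\muu_{(x,\z)})$, we have $\E_xG=\hat b(t,x)$ and $\E^0G=b_N(t,x,\pi_t)$. This proves the bound $CN^{-1/2}$. It remains to prove the bound $CN^{-\theta}$ under Assumption \ref{A2}.

\smallskip
\textbf{Step 1: Reduction to the pair correlation.} Set
\[
\gamma_t=\pi^{2,N}_t-\pi_t^{\otimes2},\qquad\Theta_t=\esssup_x\frac1{\rho_t(x)}\int|\gamma_t(x,y)|\,dy .
\]
By \eqref{two}, $\Theta_t\le C$. Call $G$ \emph{regular} if its differences in one variable are at most $C/N$, and its mixed differences in two distinct variables are at most $CN^{-1-\theta}$. By Assumption \ref{A2}, $\z\mapsto b(t,x,\muu_{(x,\z)})$ is regular.

Decompose a regular $G$ as $\E^0G+\sum_jG_j(x_j)+\mathcal RG$, as in Lemma \ref{Lem_mom}. Then $|G_j|\le C/N$ and $\|\mathcal RG\|_p\le CN^{-\theta}$. Since $\pi_t(G_j)=0$, we have $\E_xG_j=\pi_t(x)^{-1}\int G_j(y)\gamma_t(x,y)\,dy$. Therefore
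\begin{equation}\label{regular}
|\E_xG-\E^0G|\le C(\Theta_t+N^{-\theta}).
\end{equation}
It suffices to show that $\Theta_t\le CN^{-\theta}$.

\smallskip
\textbf{Step 2: The equation for $\gamma_t$.} Apply \eqref{Duh} to $(X^1,X^2)$, and to two independent solutions of the SDE with drift $\hat b$. By subtraction, $\gamma_t=\KK[J]_t$ with
\[
J^i_t=\hat b(t,x_i)\gamma_t+W^i_t,\qquad W^i_t=\E\big[b^i_t-\hat b(t,X^i_t);\,(X^1_t,X^2_t)\in\cdot\,\big].
\]
We claim that, for $i=1,2$ and almost all $x$,
\begin{equation}\label{W}
\int|W^i_t(x,y)|\,dy\le C(\Theta_t+N^{-\theta})\,\pi_t(x).
\end{equation}
Fix a Borel function $f:\R^d\to\R^d$ with $|f|\le1$. By exchangeability, $\pi_t(x)^{-1}\int f(y)\cdot W^1_t(x,y)\,dy$ is the covariance under $\E_x$ of $\frac1{N-1}\sum_{j\ge2}f(x_j)$ and $b(t,x,\muu_{(x,\z)})$. By \eqref{condvar}, its absolute value is at most $C/N$.

Similarly, $\pi_t(x)^{-1}\int f(y)\cdot W^2_t(x,y)\,dy=\E_xG^x$, where
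\[
G^x(\z)=\frac1{N-1}\sum_{j\ge2}f(x_j)\cdot\big(b(t,x_j,\muu_{(x,\z)})-\hat b(t,x_j)\big).
\]
This function is regular. Indeed, in a mixed difference in $(x_j,x_l)$, the terms $j$ and $l$ contribute at most $CN^{-2}$, and all the others together at most $CN^{-1-\theta}$. Moreover, $|G^x-G^{x'}|\le2L/N$. By \eqref{regular}, we get $|\E_xG^x-\E_{x'}G^{x'}|\le C(\Theta_t+N^{-\theta})$. By the definition of $\hat b$,
\[
\int\E_{x'}G^{x'}\,\pi_t(dx')=\E\big[f(X^2_t)\cdot(b^2_t-\hat b(t,X^2_t))\big]=0 .
\]
Hence $|\E_xG^x|\le C(\Theta_t+N^{-\theta})$. The null set does not depend on $f$, so \eqref{W} follows.

Finally, integrate \eqref{K} in the second variable and use $P_{t-s}\rho_s=\rho_t$. This gives
\[
\Theta_t\le C\int_0^t(t-s)^{-1/\alpha}(\Theta_s+N^{-\theta})\,ds,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

Let $D_t=\pi_t-\mu_t$. By \eqref{Duh}, $D_t=\KK[\hat b\,\pi-b(\cdot,\cdot,\mu)\mu]_t$. We split the flux as $B_N\mu_s+I_s$, where
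\[
I_s=\hat b\,D_s+\big(\hat b-b_N(s,\cdot,\pi_s)\big)\mu_s+\big(b_N(s,\cdot,\pi_s)-b_N(s,\cdot,\mu_s)\big)\mu_s .
\]
Proposition \ref{Prop_drift} and the Lipschitz property of $b_N$ yield
\begin{equation}\label{D}
D_t=\KK[B_N\mu]_t+\KK[I]_t,\qquad|I_s|\le L|D_s|+C\big(\sigma_N+\|D_s\|\big)\mu_s .
\end{equation}

\section{Exact rates of weak propagation of chaos}\label{sec_POC}

This section is devoted to Theorem \ref{Thm_POC}. Since $w(x+y)\le w(x)w(y)$ and $\delta<\alpha$, we have $\|P_r\nu\|_w\le C\|\nu\|_w$ for $r\le T$. In particular, $\pi_t(w)+\mu_t(w)\le C$, and the inequality in \eqref{epsN} follows from \eqref{K}.

\subsection{Preparatory results}

\begin{Lem}\label{Lem_trunc}
Let $R=4Nr_N$. If $\nu=\rho_T$, or $\nu=\pi_t$ with $t\le T$, then
\[
N\nu(w\1_{w>R})\le CR,\qquad N\nu\big((w\wedge R)^2\big)\le CR^2 .
\]
\end{Lem}

\begin{proof}
Let $w_i=w(\xi^i+Z^i_T)$. By Markov's inequality, $\P(\sum_iw_i^2\le R^2)\ge3/4$. Thus
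\[
R/4\ge\E\max_iw_i\ge N\,\E[w_1;w_1>R]\;\P\big(\max_{i\ge2}w_i\le R\big)\ge\tfrac34N\,\E[w_1;w_1>R].
\]
The variance of $\Sigma=\sum_i(w_i\wedge R)^2$ is at most $R^2\E\Sigma$. If $\E\Sigma>8R^2$, Chebyshev's inequality would give $\P(\Sigma\le R^2)<1/2$, which is false. This settles the case of $\rho_T$. For $\pi_t$, we use $\pi_t\le C\rho_t$, together with $\rho_t(|x|>r)\le2\rho_T(|x|>r)$, which follows from the symmetry of $Z_T-Z_t$.
\end{proof}

\begin{Prop}\label{Prop_fluct}
For $\phi\in\mathcal C_\delta$ and $t\in[0,T]$,
\[
|\E\phi(\muu_t)-\phi(\pi_t)|\le C/N,\qquad\E|\phi(\muu_t)-\phi(\pi_t)|\le Cr_N .
\]
\end{Prop}

\begin{proof}
Let $n=\max(1,\lfloor c_0N\rfloor)$, so that $n\ge c_0N/2$. All norms below refer to $\pi_t^{\otimes n}$. By \eqref{chi2},
\begin{equation}\label{L2}
\E|G(X^1_t,\dots,X^n_t)|\le C\|G\|_2\qquad\text{for every }G .
\end{equation}
Set $F(x_1,\dots,x_n)=\phi(\frac1n\sum_j\delta_{x_j})$. Definition \ref{Def_class} implies
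\begin{equation}\label{Taylor}
\Big|\phi(\nu)-\phi(\mu)-\int\del\phi(\mu)\,d(\nu-\mu)\Big|\le\frac12\|\nu-\mu\|_u^2 .
\end{equation}

\smallskip
\textbf{Step 1: Reduction to $n$ particles.} Fix $\x\in(\R^d)^N$. Let $y_1,\dots,y_N$ be its coordinates in a uniformly random order, and let $\nu_j=\frac1j\sum_{i\le j}\delta_{y_i}$. The increment $\nu_{j-1}-\nu_j=(\nu_j-\delta_{y_j})/(j-1)$ has mean zero given $\nu_j$. By \eqref{Taylor},
\[
|\E\phi(\nu_{j-1})-\E\phi(\nu_j)|\le2(j-1)^{-2}\muu_{\x}(w).
\]
Sum over $n<j\le N$. It follows that $\phi(\muu_{\x})$ differs by at most $4\muu_{\x}(w)/n$ from the average of $F$ over all subsets of $n$ coordinates of $\x$. Since $\E\muu_t(w)\le C$ and $\X_t$ is exchangeable, it is enough to prove both bounds with $F(X^1_t,\dots,X^n_t)$ in place of $\phi(\muu_t)$.

\smallskip
\textbf{Step 2: The mean of $F$ for independent variables.} Let $y_1,\dots,y_n$ now be independent with law $\pi_t$, and let $\nu_j=\frac1n\sum_{i\le j}\delta_{y_i}+\frac{n-j}n\pi_t$. The increments $(\delta_{y_j}-\pi_t)/n$ are centered given the past. By \eqref{Taylor},
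\begin{equation}\label{iidbias}
|\pi_t^{\otimes n}(F)-\phi(\pi_t)|\le2\pi_t(w)/n .
\end{equation}

\smallskip
\textbf{Step 3: The Hoeffding decomposition.} Write $F=\pi_t^{\otimes n}(F)+\sum_jF_1(x_j)+\mathcal RF$, as in Lemma \ref{Lem_mom}. Replacing $x_j$ by $x'_j$ changes $F$ by at most $(w(x_j)+w(x'_j))/n$, so $|F_1|\le Cw/n$. The mixed differences of $F$ are at most
\[
n^{-2}\big(u(x_j)+u(x'_j)\big)\big(u(x_l)+u(x'_l)\big),
\]
and $\pi_t(u^2)\le C$. Lemma \ref{Lem_mom} gives $\|\mathcal RF\|_2\le C/n$. By \eqref{L2}, $\E|\mathcal RF(X^1_t,\dots,X^n_t)|\le C/n$. Since $\E F_1(X^j_t)=\pi_t(F_1)=0$, the first bound follows from \eqref{iidbias}.

For the second bound, split $F_1$ according to whether $w\le R$ or $w>R$, and center both parts. We apply \eqref{L2} to the first part and the triangle inequality to the second. By Lemma \ref{Lem_trunc},
\[
\E\Big|\sum_{j\le n}F_1(X^j_t)\Big|\le C\sqrt n\,\|F_1\1_{w\le R}\|_2+2n\|F_1\1_{w>R}\|_1\le CR/N\le Cr_N .\qedhere
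\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm_POC}}
Let $d_N=\sup_{t\le T}\|D_t\|_w$, and note that $\eps_N=\sup_{t\le T}\|\KK[B_N\mu]_t\|_w$. By \eqref{D} and \eqref{K},
\[
\|D_t-\KK[B_N\mu]_t\|_w\le C\sigma_N+C\int_0^t(t-s)^{-1/\alpha}\|D_s\|_w\,ds .
\]
Gronwall's lemma in one direction, and the triangle inequality in the other, give
\begin{equation}\label{dN}
d_N\le C(\eps_N+\sigma_N),\qquad\eps_N\le C(d_N+\sigma_N).
\end{equation}

\smallskip
\noindent\textbf{Proof of \eqref{mean}.} For $\phi\in\mathcal C_\delta$, we have $|\phi(\pi_t)-\phi(\mu_t)|\le d_N$. The class $\mathcal C_\delta$ contains the maps $\mu\mapsto\mu(f)$ with $|f|\le w$. By Proposition \ref{Prop_fluct},
\begin{equation}\label{sandwich}
d_N\le\Em\le d_N+C/N,\qquad d_N\le\Ea\le d_N+Cr_N .
\end{equation}
Together with \eqref{dN}, this proves \eqref{mean}.

\smallskip
\noindent\textbf{Proof of \eqref{abs}.} We have $\sigma_N\le r_N$. By \eqref{dN} and \eqref{sandwich}, it only remains to show that $\Ea\ge cr_N$. We test against $f_\lambda(x)=w(x)\cos(\lambda x\cdot\e_1)$, where $\e_1,\dots,\e_d$ is the canonical basis, and let $\lambda\to\infty$. Both $\mu_T$ and $[\X_T]$ have densities. By the Riemann-Lebesgue lemma, $\mu_T(f_\lambda)\to0$, and the angles $\lambda X^i_T\cdot\e_1$ modulo $2\pi$ converge in law, jointly with $\X_T$, to independent uniform angles $\vartheta_i$ which are independent of $\X_T$. Fatou's lemma and Khintchine's inequality give
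\[
\Ea\ge\frac1N\,\E\Big|\sum_iw(X^i_T)\cos\vartheta_i\Big|\ge\frac cN\,\E\Big(\sum_iw(X^i_T)^2\Big)^{1/2}\ge cr_N .
\]
The last inequality uses $|X^i_T-\xi^i-Z^i_T|\le LT$.

\smallskip
\noindent\textbf{Proof of the criterion.} Let $\delta=0$. If $\eps_N\to0$, then $\Ea\to0$, so that $\muu_t\to\mu_t$ weakly in probability. Moreover, $\|\pi^{k,N}_t-\mu_t^{\otimes k}\|\le Ck/N+kd_N\to0$, by \eqref{chi2} and \eqref{dN}.

Conversely, the convergence of $\muu_t$ implies that $\pi_t\to\mu_t$ weakly. By Scheff\'e's lemma, $\|P_\tau D_t\|\to0$ for all $\tau>0$ and $t\le T$. By \eqref{Duh} and \eqref{K}, $\|D_t-P_{t-s}D_s\|\le C(t-s)^{1-1/\alpha}$ for $s\le t$. Take $s=0$ if $t\le\tau$, and $s=j\tau$ if $(j+1)\tau\le t\le(j+2)\tau$. We obtain
\[
d_N\le\max_{j\le T/\tau}\|P_\tau D_{j\tau}\|+C\tau^{1-1/\alpha}.
\]
Letting $N\to\infty$ and then $\tau\to0$ shows that $d_N\to0$. By \eqref{dN}, $\eps_N\to0$.

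\smallskip
\noindent\textbf{Differentiable drifts.} Under Assumption \ref{A2}, the map $b(t,x,\cdot)$ satisfies \eqref{Taylor} with $L\|\nu-\mu\|^{1+\theta}$ on the right. The proof of \eqref{iidbias} shows that its bias on $N$ independent variables is at most $NL(2/N)^{1+\theta}$. Replacing one of these variables by $x$ costs at most $2L/N$. Hence $\|B_N\|_\infty\le CN^{-\theta}$, and we conclude by \eqref{epsN} and \eqref{mean}.\qed

\medskip
We finally justify \eqref{rN}, which is obvious for $\delta=0$. The upper bounds follow from
\[
Nr_N\le\big(N\rho_T((w\wedge R')^2)\big)^{1/2}+N\rho_T(w\1_{w>R'}),\qquad R'=N^{\delta/\kappa}.
\]
For the lower bounds, we use $\rho_T(|x|>r)\ge cr^{-\alpha}$ for $r\ge1$. The first inequality of Lemma \ref{Lem_trunc} then gives $R\ge cN^{\delta/\alpha}$. When $2\delta=\alpha$, the second gives $R^2\ge cN\log R\ge cN\log N$.

\section{Approximation at the level of densities}\label{sec_dens}

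We prove Theorem \ref{Thm_dens}. By \eqref{two}, $\mu_t$ is comparable to $\rho_t$, and $\varphi(t)=\|D_t/\rho_t\|_\infty$ is bounded. Also $\|D_t\|\le\varphi(t)$. By \eqref{D}, \eqref{K} and the identity $P_{t-s}\rho_s=\rho_t$,
\[
\varphi(t)\le C\int_0^t(t-s)^{-1/\alpha}\big(\varphi(s)+\bar\eps_N\big)\,ds .
\]
Gronwall's lemma gives $\varphi\le C\bar\eps_N$. Inserting this bound in the integral gives $\varphi(t)\le C\bar\eps_Nt^{1-1/\alpha}$, which is the pointwise estimate. It implies $H(\pi_t|\mu_t)\le\chi^2(\pi_t|\mu_t)\le C\bar\eps_N^{\,2}$. The entropy estimate now follows from \eqref{chi2} and
\[
H(\pi^{k,N}_t|\mu_t^{\otimes k})=H(\pi^{k,N}_t|\pi_t^{\otimes k})+kH(\pi_t|\mu_t).
\]
The last assertion is contained in Theorem \ref{Thm_POC}.\qed

\section{Proof of Proposition \ref{Prop_opt}}\label{sec_opt}

\noindent\textbf{Proof of (1).} Let $b(t,x,\mu)=\sum_y\mu(\{y\})^{1+\theta}\,\e_1$, where the sum runs over the atoms of $\mu$. This drift is Borel and satisfies Assumption \ref{A1} with $L=2$. For $\theta>0$, its linear derivative $(1+\theta)\mu(\{v\})^\theta\e_1$ satisfies Assumption \ref{A2}. At positive times, $\mu_t$ has no atom and the particles are almost surely distinct. Hence $\mu_t=q_t$ and $X^i_t=Z^i_t+tN^{-\theta}\e_1$. It follows that
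\[
\Em\ge\|q_T(\cdot-TN^{-\theta}\e_1)-q_T\|\ge cN^{-\theta}.
\]
For $\theta=0$, $\muu_T$ converges to a nontrivial translate of $\mu_T$.

\medskip
In the next two examples, we use the notations
\[
f_j(x)=\sin(x\cdot\e_j),\qquad a_t=\E\cos(Z_t\cdot\e_1)>0,\qquad\eta^i_t=\int_0^tf_1(Z^i_s)\,ds,\qquad Y_t=\frac1N\sum_i\eta^i_t .
\]

\noindent\textbf{Proof of (2).} Let $b(t,x,\mu)=\mu(f_1)\e_2$. Then $X^i_t=Z^i_t+Y_t\e_2$, and $\pi_T(f_1)=\pi_T(f_2)=0$ by symmetry. The variable $Y_T-\eta^2_T/N$ is independent of $Z^2$ and tends to zero in probability. A Taylor expansion in $\eta^2_T/N$ gives
\[
N\,\E[f_2(X^1_T)f_1(X^2_T)]\longrightarrow a_T\,\E[\eta^2_Tf_1(Z^2_T)]=a_T\int_0^Ta_{T-s}\,\E[f_1(Z_s)^2]\,ds>0 .
\]
Let $k=2l\le c_0N$, and let $h$ be the density of $\pi^{k,N}_T$ with respect to $\pi_T^{\otimes k}$. The function $G=l^{-1}\sum_{i\le l}f_2(x_i)\sum_{l<j\le k}f_1(x_j)$ is centered and bounded in $L^4(\pi_T^{\otimes k})$, uniformly in $l$. By H\"older's inequality,
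\[
ck/N\le\pi_T^{\otimes k}\big((h-1)G\big)\le C\|h-1\|_{4/3}\le C\|h-1\|_1^{1/2}\|h-1\|_2^{1/2}.
\]
Since $\|h-1\|_2\le Ck/N$ by \eqref{chi2}, we get $\|h-1\|_1\ge ck/N$. The other values of $k$ follow, because the distance is non-decreasing in $k$.

\medskip
\noindent\textbf{Proof of (3).} Let $b(t,x,\mu)=\mu(f_1)\e_2+(|\mu(f_2)|-|\mu(f_1)|)\e_3$. Then $\mu_t=q_t$. By symmetry, $b$ has mean zero on an independent sample of $q_t$. Hence $\|B_N\|_\infty\le C/N$ and $\eps_N\le C/N$. The particles are
\[
X^i_t=Z^i_t+Y_t\e_2+Y'_t\e_3,\qquad Y'_t=\int_0^t\big(|\muu_s(f_2)|-|\muu_s(f_1)|\big)\,ds .
\]
A Taylor expansion in $Y_t$ gives, with an error $O(1/N)$ in $L^2$ uniformly in $t$,
\[
\muu_t(f_2)=\frac1N\sum_i\big(f_2(Z^i_t)+a_t\eta^i_t\big)+O(1/N).
\]
The variables $f_2(Z^1_t)$ and $\eta^1_t$ are centered, and reflection of the second coordinate shows that they are uncorrelated. Let $v_t=\E[f_1(Z_t)^2]=\E[f_2(Z_t)^2]$. By the central limit theorem and uniform integrability,
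\[
\sqrt N\,\E Y'_T\longrightarrow\sqrt{2/\pi}\int_0^T\Big(\sqrt{v_t+a_t^2\operatorname{Var}\eta^1_t}-\sqrt{v_t}\Big)\,dt>0 .
\]
Also $\E|Y'_T|^2\le C/N$. The same expansion, now in $Y'_T$, gives $\E\muu_T(f_3)=a_T\E Y'_T+O(1/N)$. Since $\mu_T(f_3)=0$, we obtain $\Em\ge cN^{-1/2}$.

\medskip
\noindent\textbf{Proof of (4).} Let $\Phi(y)=\E\sign(y+Z_1)$, and let $b(t,x,\mu)=\mu(\sign)/\Phi(t^{1-1/\alpha})$ for $t\in(0,1]$, with $b=0$ at $t=0$. Since $t^{1-1/\alpha}\ge1$, Assumption \ref{A1} holds with $L=1/\Phi(1)$. By scaling, $Z_t$, $Z_t+t$ and $Z_t-t$ all solve \eqref{MV}.\qed

\appendix
\section{Two inequalities on product spaces}\label{app}

Let $\pi\in\mathcal P(\R^d)$ and $p\in[2,\infty)$. All norms refer to powers of $\pi$. On functions of $n$ variables, let $E_j$ be the integration in $x_j$, let $\Delta_j=\mathrm{Id}-E_j$, and let $\Delta_S=\prod_{j\in S}\Delta_j$. The Hoeffding decomposition of $F$ is $F=\sum_SF_S$, where $F_S=\Delta_S\prod_{j\notin S}E_jF$. It is orthogonal in $L^2$. We write $F_j=F_{\{j\}}$ and $F^{=j}=\sum_{|S|=j}F_S$. The first lemma is classical.

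\begin{Lem}\label{Lem_mom}
For $F\in L^1(\pi^{\otimes n})$, let $\mathcal RF=F-\pi^{\otimes n}(F)-\sum_jF_j(x_j)$. Then
\[
\|F-\pi^{\otimes n}(F)\|_p^2\le C_p\sum_j\|\Delta_jF\|_p^2,\qquad\|\mathcal RF\|_p^2\le C_p^2\sum_{j<l}\|\Delta_j\Delta_lF\|_p^2 .
\]
\end{Lem}

\begin{proof}
By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum_ld_l\|_p^2\le C_p\sum_l\|d_l\|_p^2$. The first bound is the case $d_l=\Delta_l\prod_{i>l}E_iF$. For the second, write $\mathcal RF=\sum_l(d_l-F_l)$, which is again a sum of martingale differences. For fixed $l$,
\[
d_l-F_l=\sum_{j<l}\Delta_j\Delta_l\prod_{i>j,\,i\ne l}E_iF
\]
is a sum of martingale differences for the filtration generated by $(x_l,x_1,\dots,x_j)$. We apply the inequality twice, and use that the $E_i$ are contractions of $L^p$.
\end{proof}

The second lemma is a level inequality for global functions, of the kind proved in \cite{KLLM,KLM} for finite spaces. We follow their strategy, with no attempt to optimize the constants.

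\begin{Lem}\label{Lem_level}
Let $h$ be a bounded function of $n$ variables, and let $r\ge1$. Assume that $\|h(x_S,\cdot)\|_{p'}\le\Lambda r^{|S|}$ for all $S\subset\{1,\dots,n\}$ and almost all $x_S$. Then $\|h^{=j}\|_2\le\Lambda A^j$ for all $j$, where $A$ depends only on $p$ and $r$.
\end{Lem}

\begin{proof}
\textbf{Step 1: A moment inequality.} Let $T_\varrho=\prod_j(E_j+\varrho\Delta_j)$. We show that there is $\varrho=\varrho(p)\in(0,1]$ such that, for every bounded $f$ with values in a separable real Hilbert space $\mathbb H$,
\begin{equation}\label{hyper}
\|T_\varrho f\|_p^p\le\sum_S\int\|\Delta_Sf(x_S,\cdot)\|_2^p\,\pi^{\otimes S}(dx_S).
\end{equation}
By Taylor's formula, there is $K=K(p)\ge1$ such that, in any such space,
\[
|y+v|^p\le|y|^p+p|y|^{p-2}\langle y,v\rangle+K\big(|y|^{p-2}|v|^2+|v|^p\big).
\]
Take $\varrho=K^{-1/2}$. For $n=1$ and $y=E_1f$, this gives
\[
\|y+\varrho\Delta_1f\|_p^p\le|y|^p+|y|^{p-2}\|\Delta_1f\|_2^2+\|\Delta_1f\|_p^p\le\|f\|_2^p+\|\Delta_1f\|_p^p,
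\]
which is \eqref{hyper}. For $n>1$, let $T'_\varrho$ act on $x'=(x_2,\dots,x_n)$. The case $n=1$ gives
\[
\|T_\varrho f\|_p^p\le\int\|T'_\varrho f(\cdot,x')\|^p_{L^2(\pi;\mathbb H)}\,\pi^{\otimes(n-1)}(dx')+\|T'_\varrho\Delta_1f\|_p^p .
\]
We apply \eqref{hyper} with $n-1$ variables to both terms. For the first, we use the Hilbert space $L^2(\pi;\mathbb H)$, and obtain the sets $S$ which do not contain $1$. For the second, we fix $x_1$, and obtain the other sets.

\smallskip
\textbf{Step 2: Induction on the level.} Expanding $\Delta_S$ and using Minkowski's inequality, we get
\begin{equation}\label{derglobal}
\|\Delta_Sh(x_S,\cdot)\|_{p'}\le\Lambda(2r)^{|S|}\qquad\text{for all $S$ and almost all }x_S .
\end{equation}
Let $A=\max(2r,2/\varrho)$. We show by induction on $j$, for all $n$, $h$ and $\Lambda$ at once, that \eqref{derglobal} implies $\|h^{=j}\|_2\le\Lambda A^j$. This is clear for $j=0$.

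Let $G=h^{=j}$, and suppose that $\|G\|_2>\Lambda A^j$. For $1\le|S|\le j$, the function $\Delta_SG(x_S,\cdot)$ is the part of level $j-|S|$ of $\Delta_Sh(x_S,\cdot)$. The latter satisfies \eqref{derglobal} with $\Lambda(2r)^{|S|}$ in place of $\Lambda$. By the induction hypothesis,
\[
\|\Delta_SG(x_S,\cdot)\|_2\le\Lambda(2r)^{|S|}A^{j-|S|}\le\|G\|_2 .
\]
The bound by $\|G\|_2$ also holds for $S=\emptyset$, and $\Delta_SG=0$ for $|S|>j$. Since $T_\varrho G=\varrho^jG$, \eqref{hyper} yields
\[
\varrho^{jp}\|G\|_p^p\le\|G\|_2^{p-2}\sum_S\|\Delta_SG\|_2^2=2^j\|G\|_2^p .
\]
Therefore $\|G\|_2^2=\pi^{\otimes n}(hG)\le\Lambda\|G\|_p\le\Lambda(2/\varrho)^j\|G\|_2$, which is a contradiction.
\end{proof}

\end{document}
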